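\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bs}{\boldsymbol}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\bA}{\bs A}
\newcommand{\bB}{\bs B}
\newcommand{\bC}{\bs C}
\newcommand{\bE}{\bs E}
\newcommand{\bH}{\bs H}
\newcommand{\bI}{\bs I}
\newcommand{\bM}{\bs M}
\newcommand{\bN}{\bs N}
\newcommand{\bR}{\bs R}
\newcommand{\bV}{\bs V}
\newcommand{\bX}{\bs X}
\newcommand{\ba}{\bs a}
\newcommand{\bc}{\bs c}
\newcommand{\be}{\bs e}
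\newcommand{\bv}{\bs v}
\newcommand{\bx}{\bs x}
\newcommand{\bchi}{\bs\chi}
\newcommand{\bpi}{\bs\pi}
\newcommand{\one}{\bs 1}
\newcommand{\ind}[1]{\mathbb I[#1]}

\title{Weak Laws for Urn Models with Random Replacement Matrices\\ without Moment Assumptions: An Exact Criterion and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An urn with finitely many colors is reinforced by nonnegative random matrices, which may depend on the whole past. The known laws of large numbers impose a moment condition and require most of the conditional means of these matrices to lie near a single matrix. We remove both hypotheses. Suppose that the normalized partial sums of the replacement matrices stay bounded and irreducible in probability. Then the normalized composition vector has a nonzero limit in probability if and only if the Perron--Frobenius vector of these sums converges and the total content has full order of growth. For convergence in logarithmic mean the growth condition is superfluous. For ordinary convergence it is not, and no condition on the law of the replacement matrices can take its place.

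In particular, a weak law for the replacement matrices does not imply one for the urn, even if the matrices are bounded. We find exactly which rates of decay of the error probabilities make the implication true. They are $o(\log\log\log n/\log\log n)$ for arbitrary matrices, the reciprocal of any iterated logarithm for uniformly integrable matrices, and $o(1/\log^*n)$ for bounded matrices.
\end{abstract}

\noindent\textbf{MSC.} Primary 60F05; secondary 62L20, 60G42.

\noindent\textbf{Keywords.} Urn model, random replacement matrix, weak law of large numbers, stochastic approximation, Perron--Frobenius vector, infinite mean, iterated logarithm.

\section{Introduction}

This article determines when an urn with random replacement matrices obeys a weak law of large numbers. We first recall the relevant part of stochastic approximation and the known laws for urns, and then describe the new results.

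\subsection{Stochastic approximation}
The algorithm of Robbins and Monro \cite{RM} is a recursion $\bx_{n+1}=\bx_n+a_n(h(\bx_n)+\bs\beta_n)$ with small steps $a_n$ and errors $\bs\beta_n$. In the ODE method of Kushner and Clark \cite{KC}, one rescales time, extracts limit functions, and shows that they solve $\dot\bx=h(\bx)$. Laruelle and Pag\`es \cite{LP} and Zhang \cite{Z16} applied this method to urns with steps $1/n$. Renlund \cite{Ren} and Gangopadhyay and Maulik \cite{GM} used the reciprocal of the total content of the urn instead.

We follow the same plan, but let the replacement matrix itself act as the step size. The limit equation is then driven by a matrix valued function and need not be autonomous. In return, the replacement matrices are never compared with their conditional means, and these means need not exist.

\subsection{Urn model}
Let $\bC_n$ be the composition of an urn with $K$ colors after $n$ trials, and let $S_n$ be its total content. At trial $n$ a color is drawn according to $\bC_{n-1}/S_{n-1}$, and the corresponding row of a nonnegative matrix $\bR_n$ is added. The matrix and the color are conditionally independent given the past $\FF_{n-1}$. For an irreducible nonnegative matrix $\bH$, write $\lambda_{\bH}$ for its dominant eigenvalue and $\bpi_{\bH}$ for its left probability eigenvector.

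For i.i.d.\ matrices with mean $\bH$, the law $\bC_n/n\to\lambda_{\bH}\bpi_{\bH}$ goes back to Athreya and Karlin \cite{AK}. Adapted matrices were treated under second or higher moments in \cite{BH,LP,Z16}. Our starting point is the main theorem on urns of Gangopadhyay and Maulik \cite{GM}. With $\bH_{k-1}=\Exp(\bR_k|\FF_{k-1})$ and $\rho$ the largest absolute row sum, it gives this law in $L^1$ when $\bC_0$ is integrable,
\begin{equation}\label{eq:GM}
(\rho(\bR_n))\text{ is uniformly integrable},\qquad
\frac1n\sum_{k=1}^n\rho(\bH_{k-1}-\bH)\to0\ \text{ in probability},
\end{equation}
and $\bH$ is irreducible and possibly random. Almost sure versions followed in \cite{GM22} and in Zhang \cite{Z22}. Zhang showed that, in the irreducible i.i.d.\ case, a finite mean is necessary and sufficient for $\bC_n/n$ to have a nonzero limit. He also treated weak convergence for adapted matrices, removal of balls, and reducible $\bH$ with a positive right eigenvector. These results for adapted matrices retain a moment condition and require most of the conditional means to be near $\bH$. The latter already fails when two distinct matrices are used alternately.

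One would like to assume only a law of large numbers for $\bA_n=\bR_1+\dots+\bR_n$, that is, to have
\begin{equation}\label{eq:wish}
\bA_n/n\to\bH\ \text{ in probability}\quad\Longrightarrow\quad
\bC_n/n\to\lambda_{\bH}\bpi_{\bH}\ \text{ in probability}.
\end{equation}
Better still would be a necessary and sufficient condition. Theorem~\ref{thm:main} gives one. Let $(b_n)$ be a normalization for which $\bA_n/b_n$ is tight with irreducible limit points. Then, for $\bV\ne\bs0$ and convergence in probability,
\[
\bC_n/b_n\to\bV\quad\Longleftrightarrow\quad
\lambda_{\bA_n}\bpi_{\bA_n}/b_n\to\bV\ \text{ and }\ (b_n/S_n)\text{ is tight}.
\]
The tightness of $b_n/S_n$ is automatic under \eqref{eq:GM}, for independent matrices, and when $\bA_n/b_n$ converges almost surely. It can always be dropped if convergence is understood in logarithmic mean.

In general it cannot be dropped, and \eqref{eq:wish} is false. After a long pause in reinforcement, the averages $\bA_n/n$ recover faster than the urn. If the pause is placed at random, it may be unlikely to affect $\bA_n/n$ at any given time, and yet be nearly certain to affect the urn at one given time. Theorem~\ref{thm:rates} measures this effect exactly. Suppose that $\Prob(\rho(\bA_n/n-\bH)>\epsilon)=O(\phi(n))$ for every $\epsilon>0$, where $\phi\downarrow0$. This forces the weak law throughout a class of urns if and only if $\phi$ is as follows.
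\begin{center}
\begin{tabular}{ll}
\hline
Replacement matrices & Condition on $\phi$\\
\hline
arbitrary & $\phi(n)=o(\log^{(3)}n/\log^{(2)}n)$\\
uniformly integrable & $\phi(n)=O(1/\log^{(D)}n)$ for some $D$\\
uniformly bounded & $\phi(n)=o(1/\log^*n)$\\
\hline
\end{tabular}
\end{center}
Here $\log^{(D)}$ is the $D$-fold iterated logarithm, and $\log^*x$ is the least $D\ge0$ with $\log^{(D)}x\le1$.

Section~\ref{sec:sa} derives the limit equation and the criterion. Section~\ref{sec:growth} bounds the total content from below, and Section~\ref{sec:ex} constructs the urns which show that these bounds are best possible. The main results are collected in Section~\ref{sec:main}, together with an extension to reducible limits. Vectors are rows, $\be_i$ are the coordinate vectors, and $\one=\sum_i\be_i$. Inequalities are entrywise, $|\cdot|$ is the sum of the absolute values of the entries, $\sigma$ is the smallest row sum, and $\ind{\cdot}$ is an indicator.

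The article thus contributes an exact criterion for the weak law with no moment assumption, the optimal rates in \eqref{eq:wish}, and a proof that the law of the replacement matrices alone does not decide the weak law (Theorem~\ref{thm:nolaw}). We do not treat almost sure convergence or removal of balls.

\section{Urn Model as Stochastic Approximation with Matrix Step Sizes}\label{sec:sa}

We set up the model, pass to a limit equation, and solve that equation.

\subsection{Assumptions and evolution equation}
Fix $K\ge2$. With $\bchi_n\in\{\be_1,\dots,\be_K\}$ indicating the color drawn, put
\[
\bC_n=\bC_{n-1}+\bchi_n\bR_n,\quad S_n=|\bC_n|,\quad \bX_n=\bC_n/S_n,\quad
Y_n=S_n-S_{n-1},\quad \bN_n=\sum_{k\le n}\bchi_k .
\]
Let $r_{ni}$ be the $i$-th row sum of $\bR_n$. The following assumption is in force throughout. It is the basic assumption of \cite{GM} with all integrability removed.

\begin{assum}\label{as:basic}
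The sequence $(\bchi_n,\bR_n)$ is adapted to a filtration $(\FF_n)$, and $\bC_0$ is $\FF_0$-measurable and nonzero. The entries of $\bC_0$ and $\bR_n$ are finite and nonnegative. With $\GG_{n-1}$ generated by $\FF_{n-1}$ and $\bR_n$,
\[
\Prob(\bchi_n=\be_i\,|\,\GG_{n-1})=X_{n-1,i}.
\]
\end{assum}

We use the evolution equation in the form
\begin{equation}\label{eq:evol}
\bC_n=\bC_0+\sum_{k\le n}\bX_{k-1}\bR_k+\bM_n,\qquad
\bM_n=\sum_{k\le n}(\bchi_k-\bX_{k-1})\bR_k .
\end{equation}

Fix constants $0=b_0<b_1<\cdots$ with $b_n\to\infty$ and $b_{n+1}/b_n\to1$. For a nonnegative matrix $\bB$ let
\[
\iota(\bB)=\min_I\max_{i\in I,\,j\notin I}B_{ij},
\]
where $I$ runs over the nonempty proper sets of colors. Then $\bB$ is irreducible exactly when $\iota(\bB)>0$. The next assumption is used only where stated.

\begin{assum}\label{as:irr}
The sequence $(\bA_n/b_n)$ is tight and its subsequential limits in law are almost surely irreducible. Equivalently,
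\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Prob\big(\iota(\bA_n)<\delta b_n\text{ or }\rho(\bA_n)>b_n/\delta\big)=0 .
\]
\end{assum}

Put $\bv(\bB)=\lambda_{\bB}\bpi_{\bB}$ if $\bB$ is irreducible, and $\bv(\bB)=\bs0$ otherwise. Then $\bv(t\bB)=t\bv(\bB)$ for $t>0$. For irreducible $\bB$, the Perron--Frobenius theorem \cite{Sen} says that $\bv(\bB)$ is strictly positive and is the only nonzero nonnegative solution of $\bv\bB=|\bv|\bv$. By this uniqueness and compactness of the simplex, $\bv(\cdot)$ is continuous at every irreducible matrix.

\begin{lemma}\label{lem:perron}
Let $(\bB_m)$ be a tight sequence of nonnegative random matrices whose subsequential limits in law are almost surely irreducible. Let $\bV$ be a nonzero nonnegative random vector. Then $\bv(\bB_m)\to\bV$ in probability if and only if $\bV\bB_m\to|\bV|\bV$ in probability. In that case $\bV$ is strictly positive.
\end{lemma}
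\begin{proof}
Let $(\bV',\bB)$ be a subsequential limit in law of $(\bV,\bB_m)$. Along the subsequence, $\bv(\bB_m)-\bV$ and $\bV\bB_m-|\bV|\bV$ converge in law to $\bv(\bB)-\bV'$ and $\bV'\bB-|\bV'|\bV'$. Each of these vanishes exactly when $\bV'=\bv(\bB)$.
\end{proof}

\subsection{Observation schemes}
Let $\nu(t)=\max\{n:b_n\le t\}$, so that $b_{\nu(t)}/t\to1$. Write $\bC(t)=\bC_{\nu(t)}$, and similarly for the other sequences.

To treat two modes of convergence at once, we observe the urn at independent times. A \emph{scheme} is a sequence $(T_m)$ of positive random variables, independent of everything else, with $T_m\to\infty$ in probability. A process $U(t)$ \emph{converges to $U$ along the scheme} if $U(sT_m)\to U$ in probability for every $s\in(0,1]$. It is \emph{tight along the scheme} if
\[
\lim_{L\to\infty}\ \sup_{0<s\le1}\ \limsup_{m\to\infty}\Prob(|U(sT_m)|>L)=0 .
\]
Under Assumption~\ref{as:irr}, both $\bA(t)/t$ and $t/\iota(\bA(t))$ are tight along every scheme.

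For the \emph{ordinary scheme} $T_m=b_m$, convergence of $\bC(t)/t$ means convergence of $\bC_n/b_n$ in probability, and tightness of $t/S(t)$ means tightness of $(b_n/S_n)$. In the \emph{logarithmic scheme}, $\log T_m$ is uniform on $[0,m]$. The total variation distance between the laws of $sT_m$ and $T_m$ then tends to $0$, so only $s=1$ needs to be checked. Convergence of $\bC(t)/t$ to $\bV$ along this scheme means that
\[
\frac1{\log T}\int_1^T\Prob\big(|\bC(t)/t-\bV|>\epsilon\big)\frac{dt}t\to0\quad\text{as }T\to\infty,\text{ for every }\epsilon>0 .
\]
We then say that $\bC_n/b_n\to\bV$ \emph{in logarithmic mean}, and likewise for other sequences. Fix a scheme for the rest of this section.

\begin{lemma}\label{lem:mono}
Let $U(t)$ be nonnegative and entrywise nondecreasing, with $U(t)/t\to U$ along the scheme. Then $\sup_{0\le s\le1}|U(sT_m)/T_m-sU|\to0$ in probability. In particular, the largest jump of the process on $[0,T_m]$, divided by $T_m$, tends to $0$ in probability.
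\end{lemma}
\begin{proof}
Convergence holds at $s=0,1/N,\dots,1$. By monotonicity, the supremum is at most the sum of the errors at these points plus $|U|/N$. Let $m\to\infty$ and then $N\to\infty$. The normalized jumps are at most twice the supremum.
\end{proof}

\subsection{Error terms and the limit equation}

\begin{lemma}\label{lem:mg}
If $|\bA(T_m)|/T_m$ is tight and $\max_{k\le\nu(T_m)}Y_k/T_m\to0$ in probability, then $\bM(t)/t\to\bs0$ along the scheme.
\end{lemma}
\begin{proof}
Fix $L,t>0$ and $s\in(0,1]$, and put
\[
\bM'_t=\sum_{k\le\nu(st)}(\bchi_k-\bX_{k-1})\bR_k\,\ind{|\bA_k|\le Lt}.
\]
Since $\bA_k$ is $\GG_{k-1}$-measurable, the summands are bounded martingale differences for $(\GG_k)$. Also $\sum_kY_k\ind{|\bA_k|\le Lt}\le Lt$. Hence, in the Euclidean norm,
\[
\Exp\|\bM'_t/t\|_2^2\le\frac1{t^2}\Exp\sum_{k\le\nu(t)}Y_k^2\,\ind{|\bA_k|\le Lt}
\le L\,\Exp\Big(L\wedge\max_{k\le\nu(t)}\frac{Y_k}t\Big).
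\]
Integrating against the law of $T_m$ shows that $\bM'_{T_m}/T_m\to\bs0$ in $L^2$. Finally, $\bM'_{T_m}=\bM(sT_m)$ on $[|\bA(T_m)|\le LT_m]$, and $L$ is arbitrary.
\end{proof}

A \emph{solution pair} $(\ba,\bc)$ consists of a matrix valued and a vector valued function on $[0,1]$, both Lipschitz, entrywise nondecreasing and zero at $0$, such that
\begin{equation}\label{eq:ode}
|\bc|\,\dot\bc=\bc\,\dot\ba\quad\text{almost everywhere}.
\end{equation}

\begin{prop}\label{prop:limit}
Suppose that $\bs\zeta\bA(t)/t$ converges along the scheme for some strictly positive random vector $\bs\zeta$. Let $Z$ be any random vector or matrix. Then
\[
\Big(Z,\ \big(\bA(sT_m)/T_m,\ \bC(sT_m)/T_m\big)_{s\in\mathbb Q\cap[0,1]}\Big)
\]
is tight in the product topology. For each subsequential limit in law $(Z',\ba,\bc)$, the functions $(\ba,\bc)$ almost surely extend to a solution pair.
\end{prop}
\begin{proof}
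Let $U$ be the limit of $\bs\zeta\bA(t)/t$ and put $\Lambda=|U|/\min_i\zeta_i$. For $0\le s<u\le1$, let $\Delta$ denote an increment between the times $sT_m$ and $uT_m$. Then
\[
\frac{|\Delta\bC|}{T_m}\le\frac{|\Delta\bA|}{T_m}\le\frac{|\bs\zeta\Delta\bA|}{T_m\min_i\zeta_i}\to\Lambda(u-s)\quad\text{in probability}.
\]
This gives tightness. After adjoining $\Lambda$ to $Z$, it also shows that the limits are Lipschitz. They are clearly nondecreasing and vanish at $0$.

Since $Y_k\le|\bs\zeta\bR_k|/\min_i\zeta_i$, Lemmas~\ref{lem:mono} and~\ref{lem:mg} give $\Delta\bM/T_m\to\bs0$ in probability. By \eqref{eq:evol} and monotonicity of $\bC$,
\[
S(uT_m)(\Delta\bC-\Delta\bM)\ge\bC(sT_m)\Delta\bA,\qquad
S(sT_m)(\Delta\bC-\Delta\bM)\le\bC(uT_m)\Delta\bA .
\]
Thus, for rational and hence for all $s<u$,
\begin{align*}
|\bc(u)|\,(\bc(u)-\bc(s))&\ge\bc(s)(\ba(u)-\ba(s)),\\
|\bc(s)|\,(\bc(u)-\bc(s))&\le\bc(u)(\ba(u)-\ba(s)).
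\end{align*}
Dividing by $u-s$ and letting $u\downarrow s$ gives \eqref{eq:ode} wherever both functions are differentiable.
\end{proof}

\subsection{Drift}
Equation \eqref{eq:ode} is singular at the origin, and $\bc\equiv\bs0$ always solves it. We identify the solutions which leave the origin at once. The first result uses the classical contraction argument for products of stochastic matrices; see \cite{Sen}.

\begin{prop}\label{prop:rigid}
Let $0<\delta<1$ and $q=\delta^2/2$. Let $(\ba,\bc)$ be a solution pair with Lipschitz constants at most $1/\delta$. Suppose that $\bv\ba(s)=s|\bv|\bv$ for all $s$, where $\bv$ is strictly positive. Suppose also that there are arbitrarily small $u>0$ for which
\begin{equation}\label{eq:good}
\iota(\ba(s))\ge\delta s\quad\text{and}\quad|\bc(s)|\ge\delta s\qquad\text{for }s=u,qu,\dots,q^{K-1}u .
\end{equation}
Then $\bc(s)=s\bv$ for all $s$.
\end{prop}
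\begin{proof}
We have $|\bc(s)|>0$ for all $s>0$. For $0<s\le u$, let $\Phi(s,u)$ solve the linear equation $\partial_u\Phi=\Phi\,\dot\ba(u)/|\bc(u)|$ with $\Phi(s,s)=\bI$. By uniqueness and positivity,
\[
\bc(u)=\bc(s)\Phi(s,u),\qquad \bv\Phi(s,u)=\mu(s,u)\bv,\qquad
\Phi(s,u)\ge\bI+\frac{\ba(u)-\ba(s)}{|\bc(u)|},
\]
where $\mu(s,u)=\exp\int_s^u|\bv|/|\bc(t)|\,dt$. Put $z_j=c_j/v_j$ and $P_{ij}=v_i\Phi_{ij}/(\mu v_j)$. The columns of $P$ sum to $1$, and $z_j(u)=\mu\sum_iz_i(s)P_{ij}$. So $\omega=1-\min_jz_j/\max_jz_j$ is nonincreasing with values in $[0,1]$. Moreover, $\omega(u)\le(1-\epsilon)\omega(s)$ if all entries of $P$ are at least $\epsilon$.

Let $u$ satisfy \eqref{eq:good}. For $s=u,\dots,q^{K-2}u$ we have $\iota(\ba(s)-\ba(qs))\ge\delta s-qs/\delta=\delta s/2$ and $|\bc(s)|\le s/\delta$. Hence $\Phi(qs,s)\ge\bI+\bB$ for some nonnegative $\bB$ with $\iota(\bB)\ge q$. By induction on $l\le K-1$, each row of a product of $l$ such matrices has at least $l+1$ entries that are at least $q^l$. Thus all entries of $\Phi(q^{K-1}u,u)$ are at least $q^{K-1}$. Also $\mu(q^{K-1}u,u)\le\exp(|\bv|/(\delta q^{K-1}))$. Therefore $\omega$ contracts over $[q^{K-1}u,u]$ by a factor $1-\epsilon<1$ that does not depend on $u$.

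Infinitely many disjoint intervals of this kind precede any positive time, so $\omega\equiv0$. Thus $\bc(s)=z(s)\bv$ with $z(s)>0$ for $s>0$, and \eqref{eq:ode} reduces to $\dot z=1$.
\end{proof}

When $\ba$ is linear, less than irreducibility is needed. For any nonnegative matrix $\bH$, let $\lambda_{\bH}$ be its spectral radius. Call $\bH$ \emph{admissible} if $\lambda_{\bH}>0$ and every nonnegative left eigenvector of $\bH$ belongs to $\lambda_{\bH}$. Then $\sigma(\bH)>0$, since a zero row gives such an eigenvector with eigenvalue $0$. The next proof is a continuous time form of Pullman's argument on the core of a matrix \cite{Pul,TS}.

\begin{prop}\label{prop:core}
Let $(\ba,\bc)$ be a solution pair with $\ba(s)=s\bH$, where $\bH$ is admissible, and with $\bc(s)\neq\bs0$ for $s>0$. Then $\bc(s)\bH=\lambda_{\bH}\bc(s)$ and $|\bc(s)|=\lambda_{\bH}s$.
\end{prop}
\begin{proof}
We have $\bc(u)=\bc(s)e^{\tau\bH}$ with $\tau=\int_s^udt/|\bc(t)|$. Since $\bc$ is Lipschitz, $\tau\to\infty$ as $s\to0$. So $\bc(u)$ lies in the decreasing intersection of closed cones $\mathcal K=\bigcap_{\tau\ge0}\mathbb R_+^Ke^{\tau\bH}$.

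Along some sequence $\tau\to\infty$, the $K$ normalized rows of $e^{\tau\bH}$ converge. Their limits lie in $\mathcal K$ and generate it, so $\mathcal K$ has finitely many extreme rays. Each $e^{\tau\bH}$ maps $\mathcal K$ bijectively onto itself and therefore permutes these rays. By continuity in $\tau$, it fixes each of them. Hence $\mathcal K$ is generated by nonnegative left eigenvectors of $\bH$, which gives $\bc\bH=\lambda_{\bH}\bc$. Now \eqref{eq:ode} shows that $|\bc|$ has derivative $\lambda_{\bH}$.
\end{proof}

\subsection{The criterion along a scheme}

\begin{thm}\label{thm:scheme}
Let Assumption~\ref{as:irr} hold, and let $\bV$ be a nonzero nonnegative random vector. Along any scheme, $\bC(t)/t\to\bV$ if and only if $\bv(\bA(t))/t\to\bV$ and $t/S(t)$ is tight.
\end{thm}
\begin{proof}
Suppose that $\bC(t)/t\to\bV$, and put $\bpi=\bV/|\bV|$. Tightness of $t/S(t)$ is clear. Lemmas~\ref{lem:mono} and~\ref{lem:mg} give $\bM(t)/t\to\bs0$. For $s,\epsilon\in(0,1]$,
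\[
\frac1{T_m}\Big|\sum_{k\le\nu(sT_m)}(\bX_{k-1}-\bpi)\bR_k\Big|
\le2\epsilon\,\frac{|\bA(\epsilon T_m)|}{\epsilon T_m}
+\frac{|\bA(T_m)|}{T_m}\sup_{\epsilon\le u\le1}|\bX(uT_m)-\bpi| .
\]
The last term tends to $0$ in probability by Lemma~\ref{lem:mono}. As $\bA(t)/t$ is tight along the scheme and $\epsilon$ is arbitrary, so does the left side. By \eqref{eq:evol}, $\bpi\bA(t)/t\to\bV$, and Lemma~\ref{lem:perron} gives $\bv(\bA(t))/t\to\bV$.

Conversely, assume the two conditions. By Lemma~\ref{lem:perron}, $\bV$ is strictly positive and $\bV\bA(t)/t\to|\bV|\bV$. Apply Proposition~\ref{prop:limit} with $\bs\zeta=Z=\bV$, and let $(\bV',\ba,\bc)$ be a subsequential limit. Then $\bV'\ba(s)=s|\bV'|\bV'$ for all $s$.

Fix $\eta>0$. By tightness and the portmanteau theorem, there is a rational $\delta\in(0,1)$ such that
\[
\Prob\big(\iota(\ba(s))<\delta s\text{ or }|\bc(s)|<\delta s\big)\le\eta\quad\text{for every rational }s\in(0,1].
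\]
We may also suppose that the Lipschitz constants are at most $1/\delta$ with probability at least $1-\eta$. For each $N$, condition \eqref{eq:good} holds at $u=1/N$ with probability at least $1-K\eta$. By Fatou's lemma, it holds for infinitely many $N$ with at least this probability. Proposition~\ref{prop:rigid} gives $\bc(s)=s\bV'$ with probability at least $1-(K+1)\eta$, and hence almost surely.

The subsequence was arbitrary, so $\bC(sT_m)/T_m\to s\bV$ in probability for rational $s$. Monotonicity extends this to all $s$.
\end{proof}

\section{Growth of the Total Content}\label{sec:growth}

We now find conditions for tightness of $(b_n/S_n)$. Only row sums matter here. For $0<\delta<1$ put
\[
\Gamma_n(\delta)=\big[\sigma(\bA_n)<\delta b_n\text{ or }\rho(\bA_n)>b_n/\delta\big].
\]
Since $\sigma\ge\iota$, Assumption~\ref{as:irr} implies
\begin{equation}\label{eq:rows}
\lim_{\delta\to0}\limsup_{n\to\infty}\Prob(\Gamma_n(\delta))=0 .
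\end{equation}

\subsection{Windows}
The basic estimate says that the urn cannot be offered much reinforcement while its content stays below a given level.

\begin{lemma}\label{lem:W}
For $x>0$, the variable
\[
W(x)=\sum_{k\ge1}\ind{S_{k-1}\le x}\sum_iX_{k-1,i}\,\frac{r_{ki}\wedge x}x
\]
satisfies $\Exp W(x)\le2$.
\end{lemma}
\begin{proof}
Conditioning on $\GG_{k-1}$ gives $x\Exp W(x)=\Exp\sum_k\ind{S_{k-1}\le x}(Y_k\wedge x)$. The terms with $S_k\le x$ add up to at most $x$. At most one other term is nonzero, and it is at most $x$.
\end{proof}

Fix $\delta$, and put $\theta=6/\delta^2$ and $s_j=S(\theta^j)$. \emph{Window} $j$ consists of the trials $k$ with $\theta^j<b_k\le\theta^{j+1}$. With sums over this window, call it
\[
\text{\emph{full} if }\ \min_i\sum_kr_{ki}\ge\theta^j,\qquad
\text{\emph{fine} if }\ \min_i\sum_k(r_{ki}\wedge\theta^{j/2})\ge\theta^j .
\]
For large $j$, outside $\Gamma_{\nu(\theta^j)}(\delta)\cup\Gamma_{\nu(\theta^{j+1})}(\delta)$ we have
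\begin{equation}\label{eq:full}
\min_i\sum_kr_{ki}\ge\delta\theta^{j+1}/2-\theta^j/\delta\ge2\theta^j .
\end{equation}

The color which is most abundant at the start of window $j$ has share at least $s_j/(Ks_{j+1})$ throughout the window. So, if $s_{j+1}\le x$, the window contributes to $W(x)$ at least
\begin{equation}\label{eq:contrib}
\frac{s_j}{Ks_{j+1}}\ \text{ if it is full and }x\le\theta^j,\qquad
\frac{s_j\theta^j}{Kx^2}\ \text{ if it is fine and }x\ge\theta^{j/2}.
\end{equation}

Fix an integer $J$ and look backward from time $\theta^J$. Define the \emph{deficit}
\[
d(l)=J-\log_\theta s_{J-l},\qquad 0\le l\le J,
\]
which is nondecreasing in $l$. Let $F_l$ be the event that at least $l/2$ of the windows $J-2l,\dots,J-l-1$ are full. Define $F_l^*$ in the same way with fine windows. The next lemma shows that a deficit survives many such windows only if it was much larger before them.

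\begin{lemma}\label{lem:step}
For integers $1\le l\le J/20$,
\begin{align}
\Prob\big(F_l,\ d(l)>10l,\ d(2l)\le\tfrac14l\log_\theta l\big)&\le4Kl^{-1/2},\label{eq:short}\\
\Prob\big(F^*_l,\ d(l)>10l,\ d(2l)\le\min\{J/2,\,10\cdot1.2^l\}\big)&\le30K2^{-l}.\label{eq:long}
\end{align}
\end{lemma}
\begin{proof}
Take $x=\theta^{J-10l}$. On the event in \eqref{eq:short}, each of the $l$ windows satisfies $s_{j+1}\le x\le\theta^j$. The product of their ratios $s_{j+1}/s_j\ge1$ is $\theta^{d(2l)-d(l)}\le l^{l/4}$. Let $N\ge l/2$ of them be full. By \eqref{eq:contrib} and the inequality of arithmetic and geometric means,
\[
W(x)\ge\frac NK\,l^{-l/(4N)}\ge\frac{\sqrt l}{2K}.
\]
Lemma~\ref{lem:W} and Markov's inequality give \eqref{eq:short}.

For \eqref{eq:long}, the same two facts show that
\begin{equation}\label{eq:Wall}
KW(\theta^{J-y})\le\theta^{y/10}\quad\text{for all integers }y\ge10l,
\end{equation}
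except with probability at most $2K\sum_{y\ge10l}2^{-y/10}\le30K2^{-l}$. Suppose that both \eqref{eq:Wall} and the event in \eqref{eq:long} hold. Let $j=J-i-1$ be a fine window with $l\le i<2l$, and put $y=\lfloor d(i)\rfloor$ and $x=\theta^{J-y}$. Then $10l\le y\le J/2$, and $x\ge\max\{s_{j+1},\theta^{j/2}\}$. By \eqref{eq:contrib}, $s_j\theta^j/x^2\le\theta^{y/10}$. Taking logarithms,
\[
d(i+1)\ge1.9y-(i+1)\ge1.7y\ge1.5\,d(i).
\]
There are at least $l/2$ such windows, so $d(2l)\ge1.5^{l/2}d(l)>10\cdot1.2^l$. This is a contradiction.
\end{proof}

\subsection{Ladders}
We iterate Lemma~\ref{lem:step} until the deficit exceeds what the initial content allows. Put $f(l)=\lfloor(l\log_\theta l)/40\rfloor$ and $g(l)=\lfloor1.2^l\rfloor$. Let $L$ be an integer so large that $f(l),g(l)\ge2l$ for all $l\ge L$.

For large $J$, a \emph{ladder} is a deterministic sequence built as follows. Start with $l_0=L$. As long as $l_k<J/50$, declare rung $k$ either \emph{short} or \emph{long}, and accordingly put
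\[
l_{k+1}=f(l_k)\wedge\lfloor J/20\rfloor\qquad\text{or}\qquad l_{k+1}=g(l_k)\wedge\lfloor J/20\rfloor .
\]
The first rung with $l_k\ge J/50$ is the last one, and is declared short. Always $l_{k+1}\ge2l_k$. Let $F$ be the event that $F_{l_k}$ holds at every short rung and $F^*_{l_k}$ at every long rung.

\begin{lemma}\label{lem:ladder}
There is a constant $\kappa$, depending only on $K$, such that for all large $J$ and every ladder,
\[
\Prob\big(F,\ S(\theta^J)<\theta^{J-10L}\big)\le\kappa L^{-1/2}+\Prob(S_0<\theta^{-J}).
\]
\end{lemma}
\begin{proof}
Discard the events of Lemma~\ref{lem:step} for $l=l_0,l_1,\dots$. Since $l_k\ge2^kL$, their total probability is at most $\kappa L^{-1/2}$. On the remaining part of the event in question, $d(l_0)\ge d(0)>10l_0$. If $d(l_k)>10l_k$ and rung $k$ is not the last, then $d(l_{k+1})\ge d(2l_k)>10l_{k+1}$. At the last rung we obtain $d(2l_k)>\frac14l_k\log_\theta l_k\ge2J$ for large $J$. This forces $S_0<\theta^{-J}$.
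\end{proof}

\subsection{Conditions for full growth}

\begin{prop}\label{prop:growth}
The sequence $(b_n/S_n)$ is tight under each of the following conditions.
\begin{enumerate}[\upshape(G1)]
\item The matrices $\bR_n$ are independent and \eqref{eq:rows} holds.
\item There is a random variable $\xi>0$ such that, for every $\epsilon>0$,
\[
\Prob\Big(\sum_{k\le n}\min_i\Exp(r_{ki}\wedge\epsilon b_n\,|\,\FF_{k-1})<\xi b_n\Big)\to0 .
\]
\item For every $\eta>0$ there are $\delta\in(0,1)$ and an event $\Omega'$ with $\Prob(\Omega')>1-\eta$, such that $p_n=\Prob(\Omega'\cap\Gamma_n(\delta))$ satisfies one of the following:
\begin{enumerate}[\upshape(a)]
\item $p_n=o(\log^{(3)}b_n/\log^{(2)}b_n)$;
\item $b_n=n$, $(\rho(\bR_n))$ is uniformly integrable, and $p_n=O(1/\log^{(D)}n)$ for some $D$;
\item $b_n=n$, $(\rho(\bR_n)\log^*\rho(\bR_n))$ is uniformly integrable, and $p_n=o(1/\log^*n)$.
\end{enumerate}
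\end{enumerate}
\end{prop}
\begin{proof}
Assume (G2) and put $x=\epsilon b_n$. Conditioning the terms of $W(x)$ on $\FF_{k-1}$ gives
\[
\Exp\sum_k\ind{S_{k-1}\le x}\min_i\Exp(r_{ki}\wedge x\,|\,\FF_{k-1})\le2x .
\]
By Markov's inequality, $\limsup_n\Prob(S_n\le\epsilon b_n)\le\Prob(\xi<\sqrt\epsilon)+2\sqrt\epsilon$, which proves tightness.

In the other cases we use Lemma~\ref{lem:ladder}. If $\theta^J\le b_n<\theta^{J+1}$ and $b_n/S_n>\theta^{10L+1}$, then $S(\theta^J)<\theta^{J-10L}$. So it remains to bound the probability of $F^c$. All the windows involved have $0.9J\le j<J$.

Under (G1), choose $\delta$ with $\limsup_n\Prob(\Gamma_n(\delta))<1/8$. By \eqref{eq:full}, late windows are full independently, each with probability at least $3/4$. Chebyshev's inequality gives $\Prob(F_l^c)\le4/l$. With short rungs only, $\Prob(F^c)\le8/L$, which suffices.

Under (G3), it suffices to find ladders with $\Prob(\Omega'\cap F^c)\to0$ as $J\to\infty$, for each fixed $L$. Put
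\[
\bar p_J=\max_{0.9J\le j\le J}p_{\nu(\theta^j)},\qquad
\tau_J=\sup_k\Exp\big(\rho(\bR_k)\ind{\rho(\bR_k)>\theta^{J/4}}\big).
\]
By \eqref{eq:full}, a window fails to be full on $\Omega'$ with probability at most $2\bar p_J$. A window satisfying \eqref{eq:full} is fine unless $\sum_k\rho(\bR_k)\ind{\rho(\bR_k)>\theta^{j/2}}>\theta^j$. When $b_n=n$, this has probability at most $\theta\tau_J$. Markov's inequality for the number of failing windows gives
\[
\Prob(\Omega'\cap F_l^c)\le4\bar p_J,\qquad
\Prob(\Omega'\cap(F_l^*)^c)\le4\bar p_J+2\theta\tau_J ,
\]
the second bound being for $b_n=n$. We now count rungs.

In case (a), $\bar p_J=o(\log\log J/\log J)$. Use short rungs only. There are $O(\sqrt{\log J})$ rungs below $\exp\sqrt{\log J}$. Above this level, $f(l)/l$ is at least a constant times $\sqrt{\log J}$. So there are $O(\log J/\log\log J)$ rungs in all.

In case (b), we may take $D\ge2$. Then $\bar p_J=O(1/\log^{(D-1)}J)$ and $\tau_J\to0$. Use short rungs while $l_k<\log^{(D-1)}J$, and long rungs from then on until the last. There are $O(\log^{(D)}J)$ short rungs. There are at most $2D$ long ones, because $g(g(l))\ge e^l$ for large $l$.

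In case (c), both $\bar p_J$ and $\tau_J$ are $o(1/\log^*J)$. Make every rung but the last one long. There are then $O(\log^*J)$ rungs.

In each case the union bound gives $\Prob(\Omega'\cap F^c)\to0$.
\end{proof}

\begin{remark}\label{rem:as}
Suppose that $0<\liminf\sigma(\bA_n)/b_n\le\limsup\rho(\bA_n)/b_n<\infty$ almost surely. Then (G3)(a) holds with $\Omega'=\bigcap_{n\ge n_0}\Gamma_n(\delta)^c$, for suitable $\delta$ and $n_0$.
\end{remark}

On average over $J$ no rate is needed. The proof uses the covering argument of the Hardy--Littlewood maximal inequality.

\begin{prop}\label{prop:log}
Under \eqref{eq:rows}, $t/S(t)$ is tight along the logarithmic scheme.
\end{prop}
\begin{proof}
Call $J$ \emph{poor} if, for some $1\le l\le J/2$, more than a quarter of the windows $J-2l,\dots,J-1$ are not full. If $J$ is not poor, then $F$ holds for the ladder with short rungs only.

Take the largest poor $J\le N$ with a corresponding $l$, then the largest poor $J'\le J-2l$, and so on. The intervals $(J-2l,J]$ so obtained are disjoint and cover all poor integers up to $N$. Hence the number of these integers is at most four times the number of windows $j<N$ that are not full. By \eqref{eq:full} and Lemma~\ref{lem:ladder},
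\[
\limsup_{N\to\infty}\frac1N\sum_{J\le N}\Prob\big(S(\theta^J)<\theta^{J-10L}\big)
\le\kappa L^{-1/2}+8\limsup_{n\to\infty}\Prob(\Gamma_n(\delta)).
\]
The left side bounds $\limsup_m\Prob(T_m/S(T_m)>\theta^{10L+1})$. Choose $\delta$ small and then $L$ large.
\end{proof}

\section{Urns with Deficient Growth}\label{sec:ex}

We show that none of the rates in (G3) can be relaxed. Throughout this section,
\[
K=2,\qquad\bC_0=(1,1),\qquad\bE_{ij}=\be_i^T\be_j,\qquad\bH=\tfrac12(\bE_{12}+\bE_{21}).
\]
Thus $\lambda_{\bH}=1/2$ and $\bpi_{\bH}=(1/2,1/2)$. The whole sequence $(\bR_k)$ is sampled before the urn is run, so Assumption~\ref{as:basic} holds.

\subsection{Construction}
We take $\bR_k=\bH$ except in a sequence of \emph{stages}, indexed by $w=16,32,64,\dots$. Stage $w$ has a deterministic integer horizon $J=J_w$ and affects only trials in $(2^{J/2},2^J]$. We shall always have $\rho(\bR_k)\le k$, so the content at the end of a stage is bounded by a constant. Each horizon is taken so large that $2^{J/2}$ exceeds both the last trial of the previous stage and twice that constant.

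A \emph{schedule} for the stage is a triple of integers $(\alpha,\beta,\gamma)$ with
\begin{equation}\label{eq:sched}
0\le\alpha\le\beta,\qquad\beta\ge2^w,\qquad
\max\{\beta(\log_2\beta)^3,\ 2w3^{w\alpha}\}\le\gamma\le J/2 .
\end{equation}
A \emph{list} consists of $Q$ schedules $(\alpha_i,\beta_i,\gamma_i)$ with $\gamma_i\le\beta_{i+1}$. Each stage has a list, from which its schedule is chosen uniformly. All random choices are independent.

Cut each dyadic interval $(2^j,2^{j+1}]$ contained in $(2^{J-\beta},2^J]$ into $w$ equal \emph{blocks}. Give the blocks the types $(1,2),(2,1),(1,2),\dots$ in turn. Put $y_h=2^{J-\gamma}\beta^{5h}$ for $0\le h\le w\beta$. Since $16\le w\le\log_2\beta$, \eqref{eq:sched} gives, for every block length $\ell$,
\begin{equation}\label{eq:y}
y_h\le2^{J-\gamma/2}\le2^{J-2\beta}\le\ell/2 .
\end{equation}
The stage has three phases, of which the second or third may be empty.
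\begin{enumerate}[(1)]
\item \emph{Pause}, for $2^{J-\gamma}<k\le2^{J-\beta}$. Here $\bR_k=\bs0$.
\item \emph{Lumps}, for $2^{J-\beta}<k\le2^{J-\alpha}$. Let the $h$-th block have type $(i,j)$ and length $\ell$. Its first $y_h-y_{h-1}$ trials are \emph{priming} trials, with $\bR_k=\one^T\be_j$. At one trial, chosen uniformly from the second half of the block, $\bR_k$ is the \emph{lump} $\ell\bE_{ij}$. At all other trials $\bR_k=\bs0$.
\item \emph{Unit steps}, for $2^{J-\alpha}<k\le2^J$. Here $\bR_k=\bE_{ij}$ throughout each block of type $(i,j)$.
\end{enumerate}

\begin{lemma}\label{lem:ave}
Fix $\epsilon>0$. For all large $n$, the probability $\Prob(\rho(\bA_n/n-\bH)>\epsilon)$ is at most $2/Q$ if $n$ lies in the range $(2^{J/2},2^J]$ of a stage whose list has length $Q$. It is zero otherwise.
\end{lemma}
\begin{proof}
Consider the contribution of one stage to $|\bA_n-n\bH|$. It vanishes for $n\le2^{J-\gamma}$. The pause contributes at most $2^{J-\beta}$. By \eqref{eq:y}, so do the priming matrices. Apart from these matrices, each successive pair of blocks of length $\ell$ supplies exactly $2\ell\bH$. An unfinished pair contributes at most $4\ell\le4n/w$. The total is therefore at most
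\[
2^{J-\beta+1}+(4n/w)\,\ind{n<2^J}.
\]
The completed stages together contribute at most $\sum_{w:\,2^{J_w}\le n}2^{J_w+1-w}=o(n)$. So, for large $n$, a deviation exceeding $\epsilon$ requires the current stage to satisfy $\beta-w\le J-\log_2n<\gamma$. At most two schedules of a list do so.
\end{proof}

\begin{lemma}\label{lem:starve}
Along $n=2^{J_w}$, we have $S_n/n\to0$ and $\bX_n\to(1,0)$ in probability.
\end{lemma}
\begin{proof}
Condition on $(\bR_k)$. A trial with matrix $\bH$ adds $1/2$ to the content. By the choice of horizons, the content is at most $y_0=2^{J-\gamma}$ at the end of the pause.

Suppose that the content is at most $y_{h-1}$ at the start of the $h$-th block of phase (2), of type $(i,j)$. After priming, the content is at most $y_h$, and color $i$ has share at most $y_{h-1}/y_h=\beta^{-5}$. The lump adds nothing unless color $i$ is drawn. There are at most $w\beta$ such blocks. So, except with probability $w\beta^{-4}$, the content after phase (2) is at most $2^{J-\gamma/2}$. If $\alpha=0$, the last block has type $(2,1)$, and both claims follow.

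Let $\alpha>0$. Phase (3) has $N=w\alpha$ blocks. Put $z_h=2^{J-w3^{N-h}}$ for $0\le h\le N$. By \eqref{eq:sched}, $z_0\ge2^{J-\gamma/2}\ge4$. Suppose that the content is at most $z_{h-1}$ at the start of the $h$-th block, of type $(i,j)$. The amount of color $i$ does not change during this block. Hence the expected number of draws of color $i$ made in the block while the content is at least $z_h/2$ is at most $2^{J+1}z_{h-1}/z_h$. For the content to exceed $z_h$, at least $z_h/4$ such draws are needed. This has probability at most
\[
2^{J+3}z_{h-1}/z_h^2=8\cdot2^{-w3^{N-h}}.
\]
These bounds add up to at most $16\cdot2^{-w}$. Thus $S_n\le z_N=2^{-w}n$ with probability tending to $1$.

The last block has type $(2,1)$ and length $\ell=n/(2w)$, and $X_{k,2}$ is nonincreasing on it. The number of draws of color $2$ in this block is at most $S_n$. It differs from $\sum_kX_{k-1,2}\ge\ell X_{n,2}$ by a centered variable of variance at most $\ell$. Since $S_n/\ell\to0$, we get $X_{n,2}\to0$ in probability.
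\end{proof}

\subsection{Choice of the lists}

\begin{prop}\label{prop:lists}
Let $\phi$ be positive and nonincreasing, with limit $0$. In each of the following cases, the horizons and lists can be chosen so that $\Prob(\rho(\bA_n/n-\bH)>\epsilon)=O(\phi(n))$ for every $\epsilon>0$.
\begin{enumerate}[\upshape(a)]
\item $\phi(n)$ is not $o(\log^{(3)}n/\log^{(2)}n)$.
\item $\phi(n)$ is not $O(1/\log^{(D)}n)$ for any $D$. Here $(\rho(\bR_n))$ can be made uniformly integrable.
\item $\phi(n)$ is not $o(1/\log^*n)$. Here we can have $\rho(\bR_n)\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ave} and monotonicity of $\phi$, it suffices to keep $Q\phi(2^J)$ bounded away from $0$ over the stages. In each case $w$ is fixed first, and $J$ is then chosen large. The inequalities \eqref{eq:sched} are immediate for the lists below.

(a) There is $\epsilon_0>0$ such that $\phi(2^J)\ge\epsilon_0\log\log J/\log J$ for infinitely many $J$. For such a $J$, take
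\[
\alpha_i=0,\qquad\beta_1=2^w,\qquad\gamma_i=\beta_{i+1}=\beta_i\lceil\log_2J\rceil^3,
\]
as long as $\gamma_i\le J/2$. For large $J$ this gives $Q\ge\log J/(4\log\log J)$.

(b) Put $Q_0=\lceil1/\phi(2^J)\rceil$. By hypothesis, $Q_0+w\le\log^{(3w+1)}J$ for infinitely many $J$. Take such a $J$, and define
\[
\alpha^{(1)}=Q_0+w,\qquad\alpha^{(m+1)}=2^{2^{\alpha^{(m)}+Q_0}}.
\]
Then $\alpha^{(m+1)}\le\exp\exp\exp\alpha^{(m)}$, so $\alpha^{(w+1)}\le\log J\le J/2$. The list has $w$ groups. Group $m$ consists of the schedules
\[
\Big(\alpha^{(m)},\ 2^{2^{\alpha^{(m)}+i-1}},\ 2^{2^{\alpha^{(m)}+i}}\Big),\qquad1\le i\le Q_0 .
\]
Thus $Q=wQ_0\ge1/\phi(2^J)$.

For a schedule in group $m$, phase (2) lies in the range $\alpha^{(m)}\le J-\log_2k<\alpha^{(m+1)}$. These ranges are disjoint, so a given trial belongs to phase (2) with probability at most $1/w$. If it does, it carries a lump of size $\ell$ with probability at most $2/\ell$. Hence $\Exp(\rho(\bR_k)\ind{\rho(\bR_k)>1})\le2/w$ throughout stage $w$. As $\rho(\bR_k)\le k$ and $w\to\infty$, this gives uniform integrability.

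(c) There is $\epsilon_0>0$ such that $\phi(2^J)\ge\epsilon_0/\log^*J$ for infinitely many $J$. For such a $J$, take
\[
\alpha_i=\beta_i,\qquad\beta_1=2^w,\qquad\gamma_i=\beta_{i+1}=2^{2^{\beta_i}},
\]
as long as $\gamma_i\le J/2$. For large $J$ this gives $Q\ge\frac13\log^*J$. Phase (2) is empty, so $\rho(\bR_k)\le1$.
\end{proof}

\section{Main Results}\label{sec:main}

We now combine the preceding sections. Assumption~\ref{as:basic} remains in force, and no moments are assumed unless stated.

\subsection{The exact criterion}

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:irr} hold, and let $\bV$ be a nonzero nonnegative random vector.
\begin{enumerate}[\upshape(i)]
\item $\bC_n/b_n\to\bV$ in probability if and only if $\bv(\bA_n)/b_n\to\bV$ in probability and $(b_n/S_n)$ is tight.
\item Under any one of {\upshape(G1)--(G3)}, the tightness condition in {\upshape(i)} can be omitted.
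\item With no further condition, $\bC_n/b_n\to\bV$ in logarithmic mean if and only if $\bv(\bA_n)/b_n\to\bV$ in logarithmic mean.
\end{enumerate}
When the conditions in {\upshape(i)} hold, we also have, in probability,
\[
\frac{S_n}{b_n}\to|\bV|,\qquad\frac{\bC_n}{S_n}\to\frac{\bV}{|\bV|},\qquad\frac{\bN_n}n\to\frac{\bV}{|\bV|}.
\]
All four limits then hold in $L^p$, $1\le p<\infty$, if $((S_0+|\bA_n|)/b_n)^p$ is uniformly integrable.
\end{thm}
\begin{proof}
Part (i) is Theorem~\ref{thm:scheme} for the ordinary scheme, and (ii) follows from Proposition~\ref{prop:growth}. Part (iii) is Theorem~\ref{thm:scheme} for the logarithmic scheme, combined with Proposition~\ref{prop:log}.

The limits of $S_n/b_n$ and $\bX_n$ are immediate. Being bounded, $\bX_n$ converges in $L^1$, and so do its averages. Since $\bN_n-\sum_{k\le n}\bX_{k-1}$ is a martingale with bounded increments, $\bN_n/n$ has the same limit. The last assertion follows from $S_n\le S_0+|\bA_n|$.
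\end{proof}

\begin{cor}\label{cor:cases}
Let $\bH$ be almost surely irreducible. In each of the following cases, $\bC_n/b_n\to\lambda_{\bH}\bpi_{\bH}$, $\bC_n/S_n\to\bpi_{\bH}$ and $\bN_n/n\to\bpi_{\bH}$ in probability.
\begin{enumerate}[\upshape(i)]
\item $\bA_n/b_n\to\bH$ almost surely.
\item $\bA_n/b_n\to\bH$ in probability, and the matrices $\bR_n$ are independent.
\item $b_n=n$ and \eqref{eq:GM} holds.
\end{enumerate}
\end{cor}
\begin{proof}
If $\bA_n/b_n\to\bH$ in probability, then Assumption~\ref{as:irr} holds and $\bv(\bA_n)/b_n\to\bv(\bH)$. So (i) follows from Remark~\ref{rem:as}, and (ii) from (G1).

For (iii), recall that $n^{-1}\sum_{k\le n}(Z_k-\Exp(Z_k|\FF_{k-1}))\to0$ in $L^1$ for every uniformly integrable adapted sequence $(Z_k)$ \cite[Theorem 2.22]{HH}. Hence $\bA_n/n\to\bH$ in probability. Moreover,
\[
\min_i\Exp(r_{ki}\wedge\epsilon n\,|\,\FF_{k-1})\ge\sigma(\bH)-\rho(\bH_{k-1}-\bH)
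-\Exp\big(\rho(\bR_k)\ind{\rho(\bR_k)>\epsilon n}\,\big|\,\FF_{k-1}\big),
\]
so (G2) holds with $\xi=\sigma(\bH)/2$.
\end{proof}

\begin{remark}
Case (iii), with the $L^1$ assertion of Theorem~\ref{thm:main}, is the theorem of \cite{GM}. Case (i) covers periodic and integrable stationary sequences with irreducible long-run average. Case (ii) allows infinite means. For example, let the $\bR_n$ be i.i.d.\ with $x\Prob(R_{1,ij}>x)\to H_{ij}$ as $x\to\infty$. Truncation at $n\log n$ and Chebyshev's inequality give $\bA_n/(n\log n)\to\bH$, so $\bC_n/(n\log n)\to\lambda_{\bH}\bpi_{\bH}$ in probability.

Theorem~\ref{thm:main} also applies when the averages do not converge. If every $\bR_n$ has all column sums equal to $1$ and dominates a fixed irreducible matrix, then $\bv(\bA_n)/n=\one/K$, and $\bC_n/n\to\one/K$ in probability.
\end{remark}

\subsection{Sharp rates}
Let $\phi$ be positive and nonincreasing, with limit $0$. Consider the urns for which there is an almost surely irreducible matrix $\bH$ with
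\begin{equation}\label{eq:rate}
\Prob\big(\rho(\bA_n/n-\bH)>\epsilon\big)=O(\phi(n))\quad\text{for every }\epsilon>0 .
\end{equation}
Say that $\phi$ \emph{suffices} for a class of urns if every urn in the class which satisfies \eqref{eq:rate} has $\bC_n/n\to\lambda_{\bH}\bpi_{\bH}$ in probability.

\begin{thm}\label{thm:rates}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The rate $\phi$ suffices for all urns if and only if $\phi(n)=o(\log^{(3)}n/\log^{(2)}n)$.
\item It suffices for urns with $(\rho(\bR_n))$ uniformly integrable if and only if $\phi(n)=O(1/\log^{(D)}n)$ for some $D$.
\item It suffices for urns with $(\bR_n)$ uniformly bounded if and only if $\phi(n)=o(1/\log^*n)$. The same is true for urns with $(\rho(\bR_n)\log^*\rho(\bR_n))$ uniformly integrable.
\end{enumerate}
The same conditions are necessary and sufficient for the weaker conclusion that $\bC_n/S_n\to\bpi_{\bH}$ in probability.
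\end{thm}
\begin{proof}
Assume \eqref{eq:rate}. For $\delta\le1/2$, put $\Omega'=[\sigma(\bH)\ge2\delta,\ \rho(\bH)\le1/(2\delta)]$. Then $\Prob(\Omega')\to1$ as $\delta\to0$, and
\[
\Omega'\cap\Gamma_n(\delta)\subset[\rho(\bA_n/n-\bH)>\delta].
\]
So each stated rate gives the corresponding case of (G3), and Theorem~\ref{thm:main} applies with $\bV=\bv(\bH)$.

If the condition on $\phi$ fails, Proposition~\ref{prop:lists} provides an urn in the class which satisfies \eqref{eq:rate}. By Lemma~\ref{lem:starve}, both conclusions fail for this urn.
\end{proof}

\begin{remark}
In the bounded example, $n^{-1}\sum_{k\le n}\bH_{k-1}\to\bH$ in $L^1$. So the norm in \eqref{eq:GM} cannot simply be moved outside the sum. The rates are optimal over all irreducible limits; we do not claim that they are optimal for each fixed $\bH$.
\end{remark}

\subsection{The law of the replacement matrices does not decide}
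The tightness condition in Theorem~\ref{thm:main}(i) refers to the urn itself. The next theorem shows that no exact criterion can be phrased in terms of the law of the replacement matrices alone.

\begin{thm}\label{thm:nolaw}
There are two urns with the same nonrandom $\bC_0$ and the same law of $(\bR_n)_{n\ge1}$, with $\bA_n/n$ converging in probability to a nonrandom irreducible matrix $\bH$, such that $\bC_n/n\to\lambda_{\bH}\bpi_{\bH}$ in probability for the first urn but not for the second.
\end{thm}
\begin{proof}
Use the stages of Section~\ref{sec:ex} and the lists from part (a) of the proof of Proposition~\ref{prop:lists}, with $Q\to\infty$. Thus $\alpha=0$. Put all schedules in $\FF_0$. Change the $h$-th block of phase (2), of length $\ell$, as follows. Its first matrix is $\beta^2y_{h-1}\one^T\one$ and its second is $\beta^4y_{h-1}\bI$. Its last matrix is $\ell\bE_{ij}$, where $j\in\{1,2\}$ is a fair coin and $i$ is the other color. All its other matrices are zero.

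In the first urn, the coin is tossed at the last trial of the block, independently of the past and of the color then drawn. In the second urn, it is generated at the second trial of the block. Conditionally on the history before that trial, it is fair and is maximally coupled with the color drawn at that trial. In both urns the coins are i.i.d.\ and independent of the schedules, so $(\bR_n)$ has the same law. Both urns satisfy Assumption~\ref{as:basic}.

If each lump is replaced by its mean $\ell\bH$, the proof of Lemma~\ref{lem:ave} still applies, with the first two matrices of each block as the priming matrices. The lumps up to time $n$ have total size at most $n$ and largest size $o(n)$. So, given the schedules, their centered sum has variance $o(n^2)$. Hence $\bA_n/n\to\bH$ in probability.

Consider the sum in (G2) for the first urn, with $n$ large. Each trial outside the phases contributes $1/2$, and each completed block contributes at least $\ell/2$. By the proof of Lemma~\ref{lem:ave}, the remaining trials form a fraction of the first $n$ which tends to $0$ in probability. So (G2) holds with $\xi=1/4$, and the weak law follows from Theorem~\ref{thm:main}.

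In the second urn, suppose that the content is at most $y_{h-1}$ at the start of block $h$. After the first trial, both shares are within $\beta^{-2}$ of $1/2$. So, except with probability $\beta^{-2}$, the coin $j$ equals the color drawn at the second trial. Color $i$ then has share at most $2\beta^{-2}$, and the content is at most $(1+2\beta^2+\beta^4)y_{h-1}\le y_h$. Thus the content at the end of the block exceeds $y_h$ with probability at most $3\beta^{-2}$. There are $w\beta$ blocks, so \eqref{eq:y} gives $S_{2^J}\le2^{J-\gamma/2}$ with probability at least $1-3w/\beta$. Hence $S_n/n\to0$ in probability along $n=2^{J_w}$.
\end{proof}

\subsection{Reducible limits}
When the averages converge, irreducibility can be weakened to admissibility. This class contains every nonzero nonnegative matrix with a positive right eigenvector, as considered in \cite{Z22}. It also contains matrices with no such eigenvector, for example $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $\mathcal E_{\bH}$ be the set of probability vectors $\bx$ with $\bx\bH=\lambda_{\bH}\bx$.

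\begin{thm}\label{thm:red}
Suppose that $\bA_n/b_n\to\bH$ in probability, where $\bH$ is almost surely admissible. Then
\[
S_n/b_n\to\lambda_{\bH}\quad\text{and}\quad\operatorname{dist}(\bC_n/S_n,\mathcal E_{\bH})\to0\quad\text{in probability}
\]
if and only if $(b_n/S_n)$ is tight. Tightness holds in each case of Corollary~\ref{cor:cases}, and under each sufficient rate of Theorem~\ref{thm:rates}, with irreducibility replaced by admissibility.
\end{thm}
\begin{proof}
Necessity is clear, since $\lambda_{\bH}>0$. For sufficiency, apply Proposition~\ref{prop:limit} to the ordinary scheme, with $\bs\zeta=\one$ and $Z=\bH$. Each limit $(\bH',\ba,\bc)$ has $\ba(s)=s\bH'$. By tightness, $\bc(s)\ne\bs0$ for all $s>0$ almost surely. Proposition~\ref{prop:core} and continuity of the spectral radius give $S_n/b_n\to\lambda_{\bH}$ and $\bX_n(\bH-\lambda_{\bH}\bI)\to\bs0$ in probability. Along any subsequence on which the latter holds almost surely, all limit points of $\bX_n$ lie in $\mathcal E_{\bH}$. This proves the second limit.

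The verifications of (G1)--(G3) above used only $\sigma(\bH)>0$, which gives the last assertion.
\end{proof}

\begin{remark}
The condition on eigenvectors cannot be weakened. Suppose that $\bx\bH=\mu\bx$ with $\bx\ge\bs0$ nonzero and $\mu<\lambda_{\bH}$. Take $\bR_n\equiv\bH$ and $\bC_0=\bx$, so that the urn stays within the support of $\bx$. If $S_n/n\to\lambda_{\bH}$ in probability, then the limit functions have $|\bc(s)|=\lambda_{\bH}s$. So \eqref{eq:ode} gives $\bc(1)=\bc(s)s^{-\bH/\lambda_{\bH}}\le\mathrm{const}\cdot s^{1-\mu/\lambda_{\bH}}\bx$ for all $s\in(0,1]$. Letting $s\to0$ gives a contradiction.
\end{remark}

\end{document}
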